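\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}

\title{The Ramsey numbers $R(K_4-e,K_k)$ beyond $k=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For graphs $G_1$ and $G_2$, the \emph{Ramsey number} $R(G_1,G_2)$ is the least $n$ for which the complement of every $G_1$-free graph on $n$ vertices contains $G_2$. We write $J_k$ for $K_k-e$. A graph is $J_4$-free exactly when each of its edges lies in at most one triangle, so $R(J_4,K_k)$ is a close relative of $R(3,k)$.

The values of $R(J_4,K_k)$ for $k=3,4,5,6$ are $7,11,16,21$ (see \cite{Survey}). Wesley \cite{Wesley} recently proved $R(J_4,K_7)=28$ with the help of SAT solvers. The lower bound comes from the complement of the Schl\"afli graph, which is also extremal for $R(J_4,J_7)=28$ \cite{MR}. For the next cases, the bounds recorded in \cite{GVO,LP,Wesley} are
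\[
30\le R(J_4,J_8)\le 32,\qquad 36\le R(J_4,K_8)\le 39,\qquad 41\le R(J_4,K_9)\le 56 .
\]

Our first result strengthens Wesley's theorem: 28 vertices already force a larger graph than $K_7$. Let $K_8-P_3$ be obtained from $K_8$ by deleting two edges with a common endpoint.

\begin{theorem}\label{ThmExact}
$R(J_4,K_8-P_3)=28$. In particular, every $J_4$-free graph on $28$ vertices has an independent set of size $7$ together with an eighth vertex that has at most two neighbors in it.
\end{theorem}

Here ``two'' cannot be lowered to ``one'', as the Schl\"afli complement plus an isolated vertex shows. Equalities of this type for complete graphs with a star removed were studied in \cite{BEFS,CMR}. We also reduce the upper bound for $K_9$.

\begin{theorem}\label{ThmNine}
$R(J_4,K_9)\le 51$.
\end{theorem}

Our principal result concerns all large $k$. The best bounds we know of are
\[
\Big(\frac12-o(1)\Big)\frac{k^2}{\log k}\le R(J_4,K_k)\le (2+o(1))\frac{k^2}{\log k}.
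\]
The upper bound is due to Li and Rousseau \cite{LR}. The lower bound is that of Hefty, Horn, King and Pfender \cite{HHKP} for $R(3,k)$, so it makes no use of the triangles that a $J_4$-free graph may contain. We double it.

\begin{theorem}\label{ThmAsym}
$R(J_4,K_k)\ge (1-o(1))\,k^2/\log k$.
\end{theorem}

This matches Shearer's \emph{upper} bound for $R(3,k)$ \cite{Shearer}, and it leaves a gap of a factor $2$, the same as for $R(3,k)$.

The proof of Theorem \ref{ThmAsym} follows the plan of \cite{HHKP}, which builds on \cite{AR,CJMS}. There, two blow-ups of random graphs are overlaid at random, and edges joining the ends of monochromatic two-edge paths are deleted. We take from \cite{HHKP} the overlay, this deletion idea, the sorting of neighborhoods by how much of a $k$-set they contain, and the count of $k$-sets by their projections. To gain a factor $2$ we need almost every edge to lie in exactly one triangle, which is impossible in a blow-up. The new step is to replace blow-ups by randomly translated graphs of Ruzsa--Szemer\'edi type \cite{RS}, built from a set with a small sumset and a stability property (Lemma \ref{LemStable}).

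Section \ref{SecBasic} collects basic facts, and Sections \ref{SecExact}--\ref{SecAsym} prove the three theorems. No new computation is needed. Theorems \ref{ThmExact} and \ref{ThmNine} rely on the computer-assisted results in Lemma \ref{LemKnown}; Theorem \ref{ThmAsym} does not.

\section{Notation and basic results}\label{SecBasic}

We write $\alpha(G)$, $\delta(G)$ and $\Delta(G)$ for the independence number and the minimum and maximum degree. The number of edges inside $A$ is $e(A)$, and the number between $A$ and $B$ is $e(A,B)$. Deleting $v$ and its neighborhood $N(v)$ from $G$ leaves the graph $G_v^-$.

If $G$ is $J_4$-free, then $N(v)$ induces $t(v)$ disjoint edges and $s(v)$ isolated vertices, where $\deg v=2t(v)+s(v)$. We call these isolated vertices the \emph{singles} of $v$. A \emph{transversal} of a matching is a set consisting of one endpoint of each edge.

\begin{proposition}\label{PropBasic}
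Let $G$ be a $J_4$-free graph on $n$ vertices with $\alpha(G)\le a$.
\begin{enumerate}[(i)]
\item $\delta(G)\ge n-R(J_4,K_a)$, and $t(v)+s(v)\le a$ for all $v$.
\item A vertex outside a triangle has at most one neighbor in it, and the common neighbors of any two vertices are independent.
\item If $w\in V(G_v^-)$ is adjacent to no single of $v$, then $w$, the singles of $v$, and some transversal of the edges in $N(v)$ form an independent set.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), note that $\alpha(G_v^-)<a$ and that the singles together with a transversal are independent. A failure of (ii) gives a $J_4$. By (ii), $w$ misses an endpoint of each edge in $N(v)$, which gives (iii).
\end{proof}

\begin{lemma}\label{LemKnown}
$R(J_4,K_7)=28$ \cite{Wesley} and $R(J_4,K_8)\le 39$ \cite{LP}.
\end{lemma}

\section{Proof of Theorem \ref{ThmExact}}\label{SecExact}

The lower bound holds because $K_7\subseteq K_8-P_3$. For the upper bound, suppose that $G$ is a $J_4$-free graph on 28 vertices in which
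\begin{equation}\label{EqStar}
\text{every vertex outside an independent $7$-set has at least three neighbors in it.}
\end{equation}
By Lemma \ref{LemKnown} there is an independent $7$-set $I$, and $\alpha(G)=7$. Put $X=V(G)\setminus I$, so $|X|=21$. In the manner of Graver and Yackel \cite{GY}, we sort the vertices $x\in X$ by the sets $F(x)=N(x)\cap I$. If $x,y\in X$ are adjacent, then $|F(x)\cap F(y)|\le1$; we call them \emph{partners} if equality holds. Each $x$ has at most one partner for each element of $F(x)$.

\subsection{Degrees in $I$}

\begin{lemma}\label{LemHit}
Every independent $7$-set meets every triangle. If $\deg v\ge 8$, then $t(v)+s(v)\le 6$.
\end{lemma}
\begin{proof}
A triangle disjoint from an independent $7$-set would send at least 9 edges to it by \eqref{EqStar}, and at most 7 by Proposition \ref{PropBasic}(ii). If $\deg v\ge8$ and $t(v)+s(v)=7$, then the singles and a transversal form an independent $7$-set in which a further vertex of $N(v)$ has only one neighbor.
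\end{proof}

\begin{lemma}\label{LemTen}
Every $a\in I$ has degree at most $10$, and $t(a)=5$ if $\deg a=10$.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{LemHit} gives $t(a)+s=6$ and $\deg a=12-s$, where $s=s(a)\le2$. Every vertex of $G_a^-$ is adjacent to a single of $a$. Indeed, if not, Proposition \ref{PropBasic}(iii) gives an independent $7$-set in which an unused vertex of $N(a)$ has at most two neighbors.

Let $z$ be a single of $a$. Since $X$ spans no triangle, $\{a\}\cup(N(z)\cap X)$ is an independent subset of $N(z)$. If $|N(z)\cap X|\ge6$, then $\deg z\ge 9$ and $t(z)+s(z)\ge7$, contrary to Lemma \ref{LemHit}. So the singles dominate at most $5s$ of the $9+s$ vertices of $X\setminus N(a)$. This is too few when $s\le 2$.
\end{proof}

For distinct $a,b\in I$, let $X_{ab}$ be the set of vertices of $X$ adjacent to neither. Call the pair $\{a,b\}$ \emph{full} if $X_{ab}$ is an independent set of size 5.

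\begin{lemma}\label{LemFull}
If $\{a,b\}$ is not full, then $|X_{ab}|-e(X_{ab})\le4$. If it is full, then every $c\in I\setminus\{a,b\}$ satisfies $t(c)\le|N(c)\cap X_{ab}|$ and $\deg c\le 9$.
\end{lemma}
\begin{proof}
If $|X_{ab}|-e(X_{ab})\ge5$, then $X_{ab}$ contains an independent $5$-set $Y$. Applying \eqref{EqStar} to $Y\cup\{a,b\}$ gives $e(X_{ab})\ge3(|X_{ab}|-5)$, which forces $X_{ab}=Y$.

Now let the pair be full. Each triangle through $c$ meets the independent $7$-set $X_{ab}\cup\{a,b\}$, necessarily in $X_{ab}$. This gives the bound on $t(c)$. If $\deg c=10$, then $t(c)=5$, and $N(c)$ consists of $X_{ab}$ and five vertices with exactly one neighbor in $X_{ab}$. By \eqref{EqStar} these five are adjacent to both $a$ and $b$. Hence $|N(a)\cup N(b)|\le 15$, whereas this set has $21-5=16$ elements.
\end{proof}

\subsection{Counting full pairs}

Let $\sigma$ be the number of full pairs, $h$ the number of vertices of degree 10 in $I$, and $n_j$ the number of $x\in X$ with $|F(x)|=j$. Then
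\[
n_4+2n_5+3n_6+4n_7=\sum_{a\in I}\deg a-63\le h.
\]
Let $p$ be the number of pairs of partners $x,y$ with $|F(x)|=|F(y)|=3$, and let $p'$ be the number with $|F(x)|=3<|F(y)|$. Then $2p+p'\le3n_3$. The $p$ edges of the first kind lie in exactly one set $X_{ab}$ each, and no other edge lies in any. Summing Lemma \ref{LemFull} over the 21 pairs, we get
\begin{equation}\label{EqCount}
84+\sigma\ \ge\ 6n_3+3n_4+n_5-p\ \ge\ 94.5-1.5n_4-3.5n_5-4.5(n_6+n_7)+p'/2 .
\end{equation}
In particular $\sigma\ge10.5-1.75h$. By Lemma \ref{LemFull}, a full pair contains every vertex of degree 10 in $I$. So $\sigma\le6$ if $h\ge1$, and $\sigma=0$ if $h\ge3$. This rules out $1\le h\le5$.

Suppose $h=0$. Then $n_3=21$ and $\sigma\ge11$, so each $c\in I$ lies outside some full pair $\{a,b\}$. There are 15 edges between $X_{ab}$ and $I\setminus\{a,b\}$, so by \eqref{EqStar} exactly three of them contain $c$. Thus $t(c)\le3$ for all $c\in I$, and $p\le21$. Now \eqref{EqCount} shows that all 21 pairs are full. This gives $\sum|X_{ab}|=105$, but the sum equals $6n_3=126$.

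Finally suppose $h\ge6$. If $a\in F(x)$ has degree 10, then by Lemma \ref{LemTen} the vertex $x$ has a partner $y$ with $F(x)\cap F(y)=\{a\}$, and so $|F(x)|+|F(y)|\le8$. Hence $n_6=n_7=0$ and $p'\ge4n_5$. As $\sigma=0$, \eqref{EqCount} gives $n_4+n_5\ge7$. It follows that $n_4=h=7$ and $n_5=0$, and then $p'=0$. Each of the seven vertices with $|F(x)|=4$ therefore has four partners among the other six. Seven vertices spanning at least 14 edges contain a triangle by Mantel's theorem. This contradicts Lemma \ref{LemHit} and proves Theorem \ref{ThmExact}.

\section{Proof of Theorem \ref{ThmNine}}\label{SecNine}

We use a volume bound for nearly disjoint subcubes of a cube.

\begin{lemma}\label{LemCube}
Let $t\in\{6,7\}$ and let $H$ be $J_4$-free with $\alpha(H)\le t+1$. Suppose $A\subseteq V(H)$ induces a perfect matching $a_1b_1,\dots,a_tb_t$ whose edges lie in no triangle of $H$. Put $Y=V(H)\setminus A$, and suppose each vertex of $A$ has at least $t+2$ neighbors in $Y$. Then
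\[
5.8|Y|-0.8\,e(A,Y)\le64\quad\text{if }t=6,\qquad 9.2|Y|-1.2\,e(A,Y)\le128\quad\text{if }t=7 .
\]
\end{lemma}
\begin{proof}
For $y\in Y$ put $\mu(y)=|N(y)\cap A|$, and let $Q(y)$ be the set of the $2^{t-\mu(y)}$ transversals that contain no neighbor of $y$. If $y\ne y'$ and $Q(y)$ meets $Q(y')$, then $y$ and $y'$ are adjacent, since $\alpha(H)\le t+1$.

We claim that $\mu(y)\ge3$. If $\mu(y)=0$, then $y$ is adjacent to all of $N(a_1)\cap Y$, which is then independent and too large. If $\mu(y)\in\{1,2\}$, we may assume $a_1\in N(y)\cap A\subseteq\{a_1,a_2\}$. Any other vertex of $N(a_1)\cap Y$ that misses $b_2$ is adjacent to $y$, so there is at most one. Thus $a_1$ and $b_2$ have $t$ common neighbors, and these form an independent $(t+2)$-set with $b_1$ and $a_2$. This proves the claim.

Suppose a transversal $T$ lies in both $Q(y)$ and $Q(y')$. The neighborhoods of $y$ and $y'$ in $A$ lie in $A\setminus T$ and share at most one vertex, so $\mu(y)+\mu(y')\le t+1$. If equality holds, then they share a vertex and $Q(y)\cap Q(y')=\{T\}$. For a given $y$ this happens for at most $\mu(y)$ vertices $y'$. No transversal lies in three of the sets, because the three vertices would form a triangle and have disjoint neighborhoods in $A\setminus T$, while $t<9$.

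Each transversal now distributes one unit among the vertices $y$ whose sets $Q(y)$ contain it. Two vertices with the same $\mu$ share equally.

For $t=6$ the only other case is $\mu$-values $3$ and $4$, which get $0.3$ and $0.7$. Vertices with $\mu=6,5,4,3$ then receive at least $1$, $2$, $2.8$ and $3(0.3)+5(0.5)=3.4$. Each amount is at least $5.8-0.8\mu$.

For $t=7$, the values $3$ and $4$ get $0.4$ and $0.6$, and the values $3$ and $5$ get $0.2$ and $0.8$. Vertices with $\mu=7,6,5,4,3$ receive at least $1$, $2$, $3.2$, $4(0.5)+4(0.6)=4.4$ and $3(0.2)+13(0.4)=5.8$. Each amount is at least $9.2-1.2\mu$. In both cases the total is at most $2^t$.
\end{proof}

Suppose that $G$ is $J_4$-free on 51 vertices with $\alpha(G)\le8$. By Proposition \ref{PropBasic}(i) and Lemma \ref{LemKnown}, $\delta(G)\ge12$. Let $v$ have degree $\Delta=\Delta(G)$, and write $t=t(v)$ and $s=s(v)$.

If $\Delta\ge13$ and $t+s=8$, then $\Delta=16-s$ and $s\le3$. By Proposition \ref{PropBasic}(iii) the singles dominate $G_v^-$, so $s(15-s)\ge34+s$, which is false. Hence either $\Delta=12$, or $\Delta=13$ and $(t,s)=(6,1)$, or $\Delta=14$ and $(t,s)=(7,0)$.

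\subsection{$\Delta=12$ or $14$}

If $\Delta=12$, then $G$ is regular, and $G_v^-$ has 38 vertices and degree sum at most $38\cdot12-12\cdot10=336$. But $\delta(G_v^-)\ge38-28=10$, a contradiction.

If $\Delta=14$, apply Lemma \ref{LemCube} to $H=G-v$ and $A=N(v)$. Each vertex of $A$ has between 10 and 12 neighbors in $Y$, and $|Y|=36$. We obtain the contradiction $128\ge9.2\cdot36-1.2\cdot168=129.6$.

\subsection{$\Delta=13$}

Let $z$ be the single of $v$. Put $A=N(v)\setminus\{z\}$ and $Z=N(z)\setminus\{v\}$, so that $|Z|\in\{11,12\}$. Say that a transversal of $A$ \emph{spares} a component $K$ of $G[Z]$ if some vertex of $K$ has no neighbor in it. Since $\alpha(G)\le8$, each of the 64 transversals spares at most two components.

Let $m=e(A,K)$. If $K$ is a vertex, it is spared $2^{6-m}$ times. If $K$ is an edge, its ends have disjoint neighborhoods in $A$, say of sizes $\mu$ and $\mu'$, and it is spared at least $64(2^{-\mu}+2^{-\mu'}-2^{-m})$ times. For $m=0,\dots,8$ this is at least $64,64,48,40,28,22,15,11,7$. In all cases $K$ is spared at least $27|K|-6.5m$ times. Thus $27|Z|-6.5\,e(A,Z)\le128$, so $e(A,Z)\ge31$ if $|Z|=12$, and $e(A,Z)\ge26$ if $|Z|=11$.

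The graph $H=G_z^-$ has at least 37 vertices and $\alpha(H)\le7$, so $\delta(H)\ge9$ and Lemma \ref{LemCube} applies. Here $|Y|=37-|Z|$ and $e(A,Y)\le12\cdot11-e(A,Z)$. The two cases give
\[
64\ge5.8\cdot25-0.8\cdot101=64.2\qquad\text{and}\qquad64\ge5.8\cdot26-0.8\cdot106=66 .
\]
Both are false, and Theorem \ref{ThmNine} follows.

\section{Proof of Theorem \ref{ThmAsym}}\label{SecAsym}

Fix $0<\eps<1/20$, let $k\to\infty$, and let $L=\log k$ (natural logarithm). We construct a random $J_4$-free graph on $(1-8\eps-o(1))k^2/L$ vertices that with high probability has no independent $k$-set.

\subsection{The connection set}

Let $m=\lceil3\log_2L\rceil$, $M=m^2$ and $\Gamma=(\F_3^M)^m$. An element of $\Gamma$ consists of $m$ \emph{blocks} in $\F_3^M$. Let $S$, $B$ and $C$ be the sets of elements in which every block has Hamming weight exactly 1, at most 1 and at most 2, respectively. Then $S=-S$ and $S+S\subseteq C$. Looking at one block at a time, we see that
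\begin{equation}\label{EqCap}
s_1+s_2+s_3=0\iff s_1=s_2=s_3\qquad(s_1,s_2,s_3\in S).
\end{equation}
The three sets have sizes $(2M)^m$, $(2M+1)^m$ and $(2M^2+1)^m$, so
\[
|S|\ge L^3,\qquad |B|=(1+o(1))|S|,\qquad |C|\le 2L^{-3}|S|^2,\qquad \log|\Gamma|=O((\log L)^3).
\]
In particular $|\Gamma|=k^{o(1)}$.

\begin{lemma}\label{LemStable}
Let $\nu$ be a probability measure on $\Gamma$ that gives each point mass at most $3/|S|$. Suppose that two independent samples $g,g'$ satisfy $g-g'\notin C$ with probability at most $L^{-1/5}$. Then some translate of $S$ has measure $1-o(1)$.
\end{lemma}
\begin{proof}
Let $\eta=L^{-1/10}$ and let $r$ be a large absolute constant. Consider the marginal of $\nu$ on one block. Call $x\in\F_3^M$ \emph{typical} if the points at Hamming distance more than 2 from $x$ have mass at most $\eta$. By Markov's inequality the typical points have mass at least $1-\eta$. Choose distinct typical points $x_1,x_2,\dots$, pairwise within distance 2, until $r$ have been chosen or no choice remains. The set $Q$ of typical points within distance 2 of all chosen points has mass at least $1-(r+1)\eta$. If fewer than $r$ points were chosen, then $|Q|<r$.

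Otherwise we claim that $Q$ lies in a ball of radius 1. View $x_i-x_1$ as the set of its at most two nonzero (position, value) entries. By the sunflower lemma, seven of these sets form a sunflower with nonempty petals. So seven chosen points have the form $c+u_i$, where the $u_i$ have weight 1 or 2 and no two share a nonzero entry. Each position is used by at most two of the $u_i$. A vector $u_i$ of weight 2 would then have support disjoint from that of some $u_j$, giving distance at least 3. So all seven have weight 1, and together they use at least four positions. If $c+u\in Q$ and $u$ has weight at least 2, then the support of $u$ must contain all these positions. But then $u$ is at distance at least 3 from $u_1$. This proves the claim.

The product of the $m$ sets $Q$ has measure at least $1-m(r+1)\eta=1-o(1)$. If one factor had size less than $r$, the product would have at most $r(2M+1)^{m-1}=o(|S|)$ elements, and hence measure $o(1)$. So the product lies in a translate of $B$. Since $|B\setminus S|=o(|S|)$, the lemma follows.
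\end{proof}

\subsection{The construction}

Set
\[
N=\Big\lfloor\frac{(1-8\eps)k^2}{L|\Gamma|}\Big\rfloor,\quad n=N|\Gamma|,\quad p=\frac{(1+\eps)L}{k},\quad q=\frac{p}{N|\Gamma|^2|S|},\quad D=\Big(\frac12-3\eps\Big)\frac{k}{|S|}.
\]
Let $V$ be a set of $n$ vertices. For each \emph{color} $c\in\{1,2\}$, choose independently a uniformly random bijection $V\to[N]\times\Gamma$. The preimages of the sets $\{i\}\times\Gamma$ are the \emph{fibers} of color $c$. We write $g_c(x)$ for the second coordinate of the image of $x$.

A \emph{seed} consists of a color $c$ and three vertices in distinct fibers of color $c$. We say that it \emph{uses} these fibers. Each seed is \emph{present} with probability $q$, independently. The expected number of present seeds using two given fibers is at most
\[
\rho=qN|\Gamma|^3=k^{-1+o(1)}.
\]

Let $e$ be a seed of color $c$. If $x$ lies in the same fiber of color $c$ as the vertex $x_0$ of $e$, put $g_e(x)=g_c(x)-g_c(x_0)$. Let $H_e$ be the tripartite graph on the three fibers used by $e$ in which $x$ and $y$, from different fibers, are adjacent when $g_e(x)-g_e(y)\in S$. By \eqref{EqCap}, every edge of $H_e$ lies in exactly one triangle of $H_e$.

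A pair $xy$ is \emph{closed at the fiber $u$ by $f,f'$} if $f$ and $f'$ are present seeds using $u$, possibly equal, and some $z\in u$ has $xz\in H_f$ and $yz\in H_{f'}$. An edge of $H_e$ is \emph{spoiled for $e$} if it is closed by seeds $f,f'$ that both differ from $e$. We define $G$ on $V$ as follows: $xy$ is an edge if, for some present seed $e$, it lies in $H_e$ and is not spoiled for $e$.

\begin{lemma}
$G$ is $J_4$-free.
\end{lemma}
\begin{proof}
Assign to every edge of $G$ a seed as in the definition. Suppose the three seeds of a triangle are not all equal. Then two of its edges have seeds of the same color that both differ from the seed of the third edge. So the third edge is spoiled, which is impossible. Hence all five edges of a $J_4$ would lie in a single graph $H_e$, and $H_e$ is $J_4$-free.
\end{proof}

Suppose the seed $f$ has color $c$, its vertex in the fiber $u$ is $z_0$, and $x$ lies in another fiber used by $f$. Put $\psi_{f,u}(x)=g_f(x)+g_c(z_0)$. Then $x$ is adjacent to $z\in u$ in $H_f$ exactly when $\psi_{f,u}(x)\in g_c(z)+S$. Therefore
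\begin{equation}\label{EqClosed}
xy\text{ is closed at $u$ by }f,f'\ \Longrightarrow\ \psi_{f,u}(x)-\psi_{f',u}(y)\in C .
\end{equation}

\subsection{Properties that hold with high probability}

In this subsection the two bijections are fixed. We first show that when few pairs are closed, few edges are spoiled.

\begin{lemma}\label{LemSpoil}
Let $\mathcal P$ be a set of seeds, and for each $e\in\mathcal P$ fix an edge $\pi(e)$ of $H_e$. Let $w$ be $q$ times the number of $e\in\mathcal P$, present or not, for which $\pi(e)$ is closed. Call $e\in\mathcal P$ \emph{bad} if it is present and $\pi(e)$ is spoiled for $e$. If $j\ge30\lambda>0$, then
\[
\Pr(w\le\lambda\text{ and at least $j$ seeds are bad})\le(30\lambda/j)^{j/5}.
\]
The same holds after conditioning on the status of any seeds outside $\mathcal P$.
\end{lemma}
\begin{proof}
Let $i=\lceil j/5\rceil$. For an $i$-set $\mathcal J\subseteq\mathcal P$, let $E_{\mathcal J}$ be the event that, once the seeds of $\mathcal J$ are made absent, $w\le\lambda$ and $\pi(e)$ is closed for all $e\in\mathcal J$. This event does not depend on the seeds in $\mathcal J$.

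Suppose the event in the lemma occurs. For each bad seed choose seeds $f,f'$ that spoil its edge, and join it to whichever of them are bad. The resulting graph has average degree at most 4, so it has an independent $i$-set $\mathcal J$. All seeds of $\mathcal J$ are present, and $E_{\mathcal J}$ holds because removing seeds cannot increase $w$. So the probability is at most
\[
\sum_{\mathcal J}q^i\Pr(E_{\mathcal J})=\Big(\frac q{1-q}\Big)^i\sum_{\mathcal J}\Pr(E_{\mathcal J}\text{ holds and all seeds of $\mathcal J$ are absent}).
\]
In any outcome, at most $(\lambda/q)^i/i!$ of the events on the right occur. The probability is therefore at most $(2\lambda)^i/i!\le(6\lambda/i)^i\le(30\lambda/j)^{j/5}$.
\end{proof}

For a fiber $u$, let $A_u$ be the union of the other fibers that share a present seed with $u$. A pair closed at $u$ lies inside $A_u$. Given a $k$-set $I\subseteq V$, call $u$ \emph{heavy} if $|I\cap A_u|>k^{2/3}$, and \emph{light} otherwise.

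\begin{lemma}\label{LemTypical}
With high probability the following hold.
\begin{enumerate}[(a)]
\item Every fiber is used by at most $D$ present seeds.
\item $|A_u\cap A_{u'}|\le k^{1/4}$ for distinct fibers $u,u'$ of the same color. For each $u$, at most $k^{1/4}$ vertices of $A_u$ lie in fibers that share more than one present seed with $u$.
\item In every $k$-set $I$, at most $k^2/L$ pairs are closed at light fibers.
\item For every vertex $z$ and color $c$, an independent set of $G$ contains at most $(1/2-2\eps)k$ vertices that are adjacent to $z$ in some $H_e$ with $e$ present and of color $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The number is binomial with mean at most $qN^2|\Gamma|^3/2=pn/(2|S|)\le(1-7\eps)k/(2|S|)$. As $D=k^{1-o(1)}$, Chernoff's inequality and a union bound apply.

(b) Since $N^2\rho^5=o(1)$, with high probability no two fibers share five present seeds. Fix fibers $u,u'$ of one color, possibly equal. A \emph{link} is an ordered pair of distinct present seeds that use $u$ and $u'$ respectively and both use some fiber other than $u,u'$. The expected number of links is at most $N\rho^2=k^{o(1)}$. With $j=\lceil k^{1/5}\rceil$, the probability that there are $j$ links, no two with a seed in common, is at most $(N\rho^2)^j/j!\le2^{-j}$. If no two fibers share five present seeds, each seed lies in $O(1)$ links. So with high probability all $u,u'$ have $O(k^{1/5})$ links. Every fiber relevant to (b) is used by a link or, when $u\ne u'$, by one of the at most four present seeds using both $u$ and $u'$. As $k^{1/5}|\Gamma|=o(k^{1/4})$, (b) follows.

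(c) We use a standard high-moment argument (compare \cite{JOR}). Fix $I$, and ignore the at most $k|\Gamma|$ pairs of $I$ that lie within a fiber. A \emph{witness} is a tuple $(xy,u,f,f')$ such that $xy$ is one of the remaining pairs and is closed at $u$ by $f,f'$. By \eqref{EqClosed}, the expected number of witnesses for a given pair is at most
\[
2\rho+2N\cdot N|\Gamma|^3\cdot N|\Gamma|^2|C|\cdot q^2=2\rho+2p^2n|C|/|S|^2=O(L^{-2}),
\]
where the two terms account for $f=f'$ and $f\ne f'$. Let $j=\lceil k^{5/4}\rceil$. The expected number of sequences of $j$ witnesses, no two with a seed in common, is at most $(O(k^2/L^2))^j$.

Suppose (c) fails for $I$. For each remaining pair that is closed at a light fiber, choose one witness with $u$ light. A given seed occurs in at most $3\cdot2|\Gamma|\cdot k^{2/3}$ chosen witnesses, as we see by choosing $u$ and then the two vertices. Since $j|\Gamma|k^{2/3}=o(k^2/L)$, there are at least $(k^2/(2L))^j$ sequences as above. By Markov's inequality this has probability at most $2^{-j}$. There are only $\binom nk\le k^k$ sets $I$.

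(d) Fix $z$, $c$ and $s\in S$. Let $\mathcal P$ be the set of seeds using the fiber of color $c$ that contains $z$. For $e\in\mathcal P$, take $x$ and $y$ in its other two fibers, in order of index, with $g_e(x)=g_e(z)+s$ and $g_e(y)=g_e(z)-s$. Then $xyz$ is a triangle of $H_e$, and we set $\pi(e)=xy$. A given pair equals $\pi(e)$ for at most $|\Gamma|$ seeds.

If (a) holds, then by \eqref{EqClosed} there are at most $2N(2D)^2|\Gamma||C|=O(nk^2/L^3)$ closed pairs in total. Hence $w=O(k/(|S|L^2))$. Apply Lemma \ref{LemSpoil} with $j=\eps k/|S|=k^{1-o(1)}$. With high probability, for all $z,c,s$, fewer than $j$ seeds are bad. As $e$ ranges over the present seeds of $\mathcal P$ and $s$ ranges over $S$, we get at most $D|S|$ pairs $\pi(e)$. They cover all the vertices in (d), and all but at most $\eps k$ of them are edges of $G$. So an independent set contains at most $D|S|+\eps k=(1/2-2\eps)k$ of these vertices.
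\end{proof}

\subsection{Open pairs}

Put $\theta=L^{-1/2}$. For a $k$-set $I$ that meets $r_ck$ fibers of color $c$, let $\xi=\xi(I)=r_1+r_2-1$. Given also a set $U$ of fibers, form $I_c$ by taking the first vertex of $I$ from each fiber of color $c$ that meets $I$ and is not in $U$. Let $\Omega(I,U)$ be the set of all $(c,xy)$ such that $x,y\in I_c$ and $xy$ is closed at no fiber of $U$.

\begin{lemma}\label{LemOpen}
Assume (a)--(d). Let $I$ be an independent $k$-set of $G$ with $\xi\ge-\theta$, and let $U$ be its set of heavy fibers. Then $|U|\le4k^{1/3}$ and
\begin{equation}\label{EqOpen}
|\Omega(I,U)|\ge(1-\eps/4)\max(\xi,\theta)\,k^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $a_u=|I\cap A_u|/k$, and let $U_c$ be the set of heavy fibers of color $c$. By (b), any set $U'$ of at most $3k^{1/3}$ fibers of one color satisfies
\begin{equation}\label{EqUnion}
k\sum_{u\in U'}a_u\le\Big|I\cap\bigcup_{u\in U'}A_u\Big|+O(k^{11/12}).
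\end{equation}
Hence $|U_c|<2k^{1/3}$ and $\sum_{u\in U_c}a_u\le2$.

Let $y_c$ be the sum of the $a_u$ with $u\in U_c$ and $a_u\ge1/L$. There are at most $2L$ such $u$, and by (a) their sets $A_u$ together consist of at most $4LD=O(k/L)$ fibers of color $c$. So \eqref{EqUnion} gives $y_c\le1-r_c+O(1/L)$. Let $\kappa_ck^2/2$ be the number of pairs of $I$ that are closed at fibers in $U_c$. Then
\begin{equation}\label{EqKappa}
\kappa_c\le\sum_{u\in U_c}a_u^2\le y_c^2+2/L\le(1-r_c)^2+O(1/L).
\end{equation}

For $u\in U_c$ we have $|I_c\cap A_u|\le2D$. So at most $\sum_{u\in U_c}Da_uk=O(k^2/L)$ pairs of $I_c$ are closed at fibers in $U_c$. Writing $d_c=(1-r_c)^2-\kappa_c$, we obtain
\[
\frac{|\Omega(I,U)|}{k^2}\ge\frac{r_1^2-\kappa_2}{2}+\frac{r_2^2-\kappa_1}2-O(1/L)=\xi+\frac{d_1+d_2}2-O(1/L).
\]
By \eqref{EqKappa} we have $d_c\ge-O(1/L)$, so \eqref{EqOpen} holds if $\xi\ge\theta$.

Now let $-\theta\le\xi<\theta$. Some color $c$ has $1-r_c\ge(1-\theta)/2$, and it suffices to show that $d_c\ge L^{-1/5}/10$. If $a_u\le1/2-\eps$ for all $u\in U_c$, then $\kappa_c\le(1/2-\eps)y_c+2/L$, and so $d_c\ge\eps/4$.

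Otherwise take $u\in U_c$ with $a_u>1/2-\eps$. Let $W$ be the set of $x\in I\cap A_u$ whose fiber shares exactly one present seed $f$ with $u$, and write $\psi(x)=\psi_{f,u}(x)$. By (b), $|W|\ge(1/2-\eps)k-k^{1/4}\ge k/3$. Let $\nu$ be the distribution of $\psi(x)$ for a uniformly random $x\in W$. The map $\psi$ is injective on each fiber of color $c$, so every point has mass at most $2D/|W|\le3/|S|$. Every translate of $S$ has the form $g_c(z)+S$ with $z\in u$, so by (d) it has measure at most $(1/2-2\eps)k/|W|\le1-\eps$. By Lemma \ref{LemStable} and \eqref{EqClosed}, at least $L^{-1/5}|W|^2/2$ pairs of $W$ are not closed at $u$. This improves the first inequality in \eqref{EqKappa} by $L^{-1/5}/9$, as required.
\end{proof}

\subsection{The union bound}

Reveal the images of a fixed $k$-set under one of the bijections, a vertex at a time. Each lands in a fiber that has already been met with probability at most $k|\Gamma|/(n-k)\le2L|\Gamma|/k$. So the expected number of $k$-sets with given $r_1$ and $r_2$ is at most
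\begin{equation}\label{EqSets}
k^k\prod_{c=1}^2 2^k\Big(\frac{2L|\Gamma|}{k}\Big)^{(1-r_c)k}\le\exp\big((\xi+o(\theta))kL\big).
\end{equation}
There are at most $k^2$ choices of $(r_1,r_2)$. Thus with high probability every $k$-set has $\xi\ge-\theta$.

Now fix the bijections, a $k$-set $I$, and a set $U$ of at most $4k^{1/3}$ fibers. Let $\mathcal B(I,U)$ be the event that (a)--(d) and \eqref{EqOpen} hold, $I$ is independent in $G$, and $U$ is its set of heavy fibers. Condition on the status of all seeds that use a fiber of $U$. This determines $\Omega=\Omega(I,U)$, and we may assume that $\omega=|\Omega|$ satisfies \eqref{EqOpen}.

For each $(c,xy)\in\Omega$, take all seeds $e$ of color $c$ such that $xy\in H_e$ and the third fiber of $e$ is disjoint from $I$ and not in $U$. Set $\pi(e)=xy$, and let $\mathcal P$ be the set of all these seeds. No seed arises twice, and we have conditioned on none of them. Each element of $\Omega$ contributes $(N-O(k))|\Gamma|^2|S|$ seeds, a number between $(1-o(1))p/q$ and $p/q$.

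On $\mathcal B(I,U)$, every present seed of $\mathcal P$ is bad, and (c) gives $w\le\lambda:=2pk^2/L$. Let $j=p\omega/\sqrt{\log L}$. The number of present seeds in $\mathcal P$ is binomial with mean $(1-o(1))p\omega$. By Chernoff's inequality it is less than $j=o(p\omega)$ with probability at most $\exp(-(1-o(1))p\omega)$. Also $30\lambda/j\le L^{-1/3}$, since $\omega\ge\theta k^2/2$. By Lemma \ref{LemSpoil}, the probability that $w\le\lambda$ and at least $j$ seeds are bad is at most $L^{-j/15}\le\exp(-p\omega)$. Therefore
\[
\Pr(\mathcal B(I,U))\le\exp\big(-(1+\eps/2)\max(\xi,\theta)\,kL\big).
\]

There are $\exp(o(k))$ choices of $U$. Averaging over the bijections and using \eqref{EqSets}, we find that the probability that some $\mathcal B(I,U)$ occurs is at most $k^2\exp(-(\eps/2-o(1))\theta kL)=o(1)$. By Lemmas \ref{LemTypical} and \ref{LemOpen}, with high probability $G$ has no independent $k$-set. Hence $R(J_4,K_k)>n=(1-8\eps-o(1))k^2/L$. Since $\eps$ may be arbitrarily small, this proves Theorem \ref{ThmAsym}.

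\section{Concluding Remarks}

Among the graphs on eight vertices that contain $K_7$, Theorem \ref{ThmExact} determines $R(J_4,H)$ for all $H$ except $J_8$ and $K_8$. We were not able to improve the known bounds for these two. For $J_8$, a vertex may have only two neighbors in an independent $7$-set, and the proof that such a set meets every triangle breaks down.

We conjecture that $R(J_4,K_k)=(1+o(1))k^2/\log k$. A $J_4$-free graph with no independent $k$-set has maximum degree below $2k$. A random graph on $n$ vertices with average degree $2k$ has independence number about $(n/k)\log k$ in the relevant range. So a larger constant would require graphs with a smaller independence number than random graphs of the same density. The same heuristic supports the conjecture of \cite{CJMS} that $R(3,k)=(1/2+o(1))k^2/\log k$, and in both problems the matching upper bound remains open.

\section*{AI Declaration}
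The proofs and text of this paper were produced by an AI model.

\end{document}
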